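\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\usepackage[all]{xy}

\newtheorem*{mainthm}{Bounded Acyclicity Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newtheorem*{notn}{Notation}
\newtheorem*{conv}{Convention}
\newtheorem*{exA}{Example A}
\newtheorem*{exB}{Example B}

\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\renewcommand{\P}{\mathsf P}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
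\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fib}{\mathcal F}
\newcommand{\Cof}{\mathcal C}
\newcommand{\WE}{\mathcal W}
\newcommand{\two}{\mathbf 2}
\newcommand{\ob}{\operatorname{Ob}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\el}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rlp}[1]{{#1}^{\boxslash}}
\newcommand{\llp}[1]{{}^{\boxslash}{#1}}

\begin{document}
\title{Induced model structures beyond local presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A model structure can be induced along a left or a right adjoint only if an ``acyclicity'' condition holds. This condition is known to be sufficient for accessible model structures on locally presentable categories, a setting that excludes topological spaces. We prove that it is sufficient, on both sides, for \emph{bounded model structures} on locally bounded categories, provided that the left adjoint is bounded, as it always is in the locally presentable case. The induced structure is again bounded. Bounded model structures include the accessible ones, the cofibrantly generated ones on locally bounded categories, and the Str\o m and mixed model structures on spaces. In particular, diagrams of any shape in topological spaces or in orthogonal spectra admit injective model structures. We also reduce induction to acyclicity for coalgebras over any bounded comonad, and show by example that right induction can fail if either the model structure or the left adjoint is unbounded.
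\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{model structure} $(\Fib,\Cof,\WE)$ on a bicomplete category $\M$ is specified by its fibrations, cofibrations, and weak equivalences. One requires that $\WE$ have the 2-of-3 property and that $(\Cof\cap\WE,\Fib)$ and $(\Cof,\Fib\cap\WE)$ be weak factorization systems. As these requirements are laborious to verify, one prefers to obtain new model structures from old ones. Given adjunctions
\begin{equation}\label{eq:adj}\tag{$*$}
\xymatrix@C=4pc{ \K \ar@<1ex>[r]^V \ar@{}[r]|\perp & \M \ar@<1ex>[l]^R \ar@<1ex>[r]^L\ar@{}[r]|\perp & \C, \ar@<1ex>[l]^U}
\end{equation}
one can ask for a \emph{right-induced} model structure on $\C$, with fibrations $U^{-1}\Fib$ and weak equivalences $U^{-1}\WE$. One can also ask for a \emph{left-induced} model structure on $\K$, with cofibrations $V^{-1}\Cof$ and weak equivalences $V^{-1}\WE$. There are two obstacles. The required factorizations may not exist, and if they do exist, they may be incompatible with the weak equivalences. The second obstacle is homotopical, and its absence is the \emph{acyclicity condition}. The first is a matter of size.

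Right induction of cofibrantly generated model structures is handled by the small object argument \cite[11.3.2]{hirschhorn}. Left induction of combinatorial model structures was made possible by Makkai and Rosick\'y \cite{MR}; see \cite{BHKKRS}. The Acyclicity Theorem of Hess, K\c{e}dziorek, Riehl, and Shipley \cite{HKRS} treats both sides at once. It says that acyclicity suffices whenever all three categories are locally presentable and $\M$ is \emph{accessible}, that is, has functorial factorizations given by accessible functors. Garner, K\c{e}dziorek, and Riehl \cite{GKR} found and repaired an error in the proof, and their Theorem 2.6 and Corollary 2.7 are the closest precedent for our work. The theory has since been applied to enriched diagrams by Moser \cite{moser} and developed for weak model categories by Henry \cite{henry}.

All of the results on left induction just cited assume local presentability. They do not apply to topological spaces, to compactly generated spaces, or to the usual categories of spectra built on them, and the customary remedy is to pass to $\Delta$-generated spaces, as in \cite{gaucher}. For right induction more is known. Garner's small object argument \cite{garner} works in the \emph{locally bounded} categories of Freyd and Kelly \cite{FK,kelly-book}, which include these examples, and Barthel and Riehl \cite{BR} construct Hurewicz-type model structures on topological categories. For left induction there is a criterion in terms of Postnikov presentations \cite{BHKKRS}, but such presentations must be found case by case. We know of no general theorem that provides left-induced factorizations outside the locally presentable setting.

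In this paper we extend both halves of the Acyclicity Theorem to locally bounded categories. The main task is to find a replacement for accessible functors. We call a functor $T$ \emph{bounded} if every element of $TX$ arises from a family of elements of $X$ by one of a fixed set of natural, partially defined operations. For instance, a path in $X$ is determined by its values, and a point of a cell attached to $X$ is determined by a point of a disc and the values of the attaching map. A \emph{bounded model category} is a locally bounded category with a model structure that admits bounded functorial factorizations.

\begin{notn}
For a class $\mathcal X$ of maps, $\llp{\mathcal X}$ and $\rlp{\mathcal X}$ denote the classes of maps having the left and the right lifting property, respectively, against all of $\mathcal X$.
\end{notn}

\begin{mainthm}[Corollary \ref{cor:main}]
In \eqref{eq:adj}, let $(\M,\Fib,\Cof,\WE)$ be a bounded model category, let $\K$ and $\C$ be locally bounded, and let $V$ and $L$ be bounded.
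\begin{enumerate}
\item $\C$ admits the right-induced model structure if and only if
\[\llp{(U^{-1}\Fib)}\subset U^{-1}\WE.\]
\item $\K$ admits the left-induced model structure if and only if
\[\rlp{(V^{-1}\Cof)}\subset V^{-1}\WE.\]
\end{enumerate}
Each induced model structure is bounded whenever it exists.
\end{mainthm}

Accessible model categories are bounded, and so are left adjoints between locally presentable categories. The theorem therefore contains the existence statements of \cite{HKRS,GKR}. (We do not reprove that the induced structure is accessible in that case.) In topological situations, a left adjoint is bounded as soon as it preserves surjections.

The new cases include every cofibrantly generated model structure on a locally bounded category, as well as the Str\o m and mixed model structures on spaces. We deduce that diagrams of any shape in these model categories admit both injective and projective model structures (Theorem \ref{thm:diagrams}). A variant of the theorem applies to algebras for a bounded monad and coalgebras for a bounded comonad, with no hypothesis on the resulting category (Theorem \ref{thm:varieties}).

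The proof has two parts. The formal part, which converts cofree ``cloven maps'' into factorizations, is due to \cite{GKR} and builds on ideas of Bourke and Garner \cite{BG}. In \cite{GKR} the cofree objects are supplied by limit theorems for accessible categories, which are unavailable here. Our contribution is to show that bounded functors have cofree coalgebras and free algebras, and that the resulting comonads and monads are again bounded. We use two classical devices: unfolding a coalgebra into labelled trees, as in the theory of set functors \cite{barr,GS}, and bounding the size of a generated subalgebra, as in \cite{FK,kelly-transfinite}. The word ``bounded'' is also borrowed from these sources.

The paper is organized as follows. Section \ref{sec:bounded} introduces bounded functors and bounded model categories. Section \ref{sec:free} constructs cofree coalgebras and free algebras. The main theorem and its variants are proved in Section \ref{sec:induced}, and Section \ref{sec:examples} applies them to spaces and spectra. An addendum shows that part (1) fails if either the model structure or $L$ is allowed to be unbounded.

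\begin{conv}
Categories are locally small relative to a fixed universe, and ``set'' means small set. The axiom of choice is used freely. We write $\K^\two$ for the category of arrows of $\K$.
\end{conv}

\section{Bounded model categories, acyclicity, and induced model structures}\label{sec:bounded}

We first recall how acyclicity reduces our problem to one about weak factorization systems. We then describe the categories and functors for which that problem will be solved.

\subsection{Induced model structures and acyclicity}

A \emph{weak factorization system} is a pair $(\cL,\cR)$ of classes of maps with $\cL=\llp{\cR}$ and $\cR=\rlp{\cL}$, such that every map is of the form $r\ell$ with $\ell\in\cL$ and $r\in\cR$. Given such a pair on $\M$, we call
\[
\big(\llp{(U^{-1}\cR)},\,U^{-1}\cR\big)\qquad\text{and}\qquad\big(V^{-1}\cL,\,\rlp{(V^{-1}\cL)}\big)
\]
the \emph{right-induced} and \emph{left-induced} weak factorization systems, provided that they are weak factorization systems.

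\begin{prop}[{\cite[2.1.4]{HKRS}}]\label{prop:reduction}
In \eqref{eq:adj}, let $\M$ be a model category and let $\C$ and $\K$ be bicomplete.
\begin{enumerate}
\item If both weak factorization systems of $\M$ right-induce to $\C$, then they form the right-induced model structure if and only if $\llp{(U^{-1}\Fib)}\subset U^{-1}\WE$.
\item If both left-induce to $\K$, then they form the left-induced model structure if and only if $\rlp{(V^{-1}\Cof)}\subset V^{-1}\WE$.
\end{enumerate}
\end{prop}

\subsection{Locally bounded categories}

An orthogonal factorization system $(\cE,\cM)$ is \emph{proper} if $\cE$ consists of epimorphisms and $\cM$ of monomorphisms. In that case $\cE$ contains the strong epimorphisms, and $gf\in\cE$ implies $g\in\cE$. By a \emph{subobject} we mean an $\cM$-subobject. The \emph{union} of subobjects $B_i\to X$ is the $\cM$-part of $\coprod_iB_i\to X$.

\begin{defn}\label{defn:lb}
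Let $\K$ be a bicomplete category equipped with a proper factorization system $(\cE,\cM)$ and a small family $\cG$ of objects. An \emph{element} of $X$ is a map $x\colon G_x\to X$ with $G_x\in\cG$, and
\[\el X=\coprod_{G\in\cG}\K(G,X)\]
is the set of elements. We call $\K$ \emph{prebounded} if
\begin{enumerate}
\item[(i)] each object has only a set of $\cE$-quotients, up to isomorphism, and
\item[(ii)] for each $X$, the map $\coprod_{x\in\el X}G_x\to X$ lies in $\cE$.
\end{enumerate}
It is \emph{locally bounded} if, in addition, there is a regular cardinal $\kappa$ such that
\begin{enumerate}
\item[(iii)] each element of a $\kappa$-directed union of subobjects factors through one of those subobjects.
\end{enumerate}
\end{defn}

This is the notion of \cite[\S6.1]{kelly-book}, with the cowellpoweredness assumption of \cite{FK}; see \cite{LWP} for a recent account.

For a subobject $B$ of $X$ we regard $\el B$ as a subset of $\el X$. For $S\subset\el X$, let $\gen S$ be the $\cM$-part of $\coprod_{x\in S}G_x\to X$. It is the least subobject whose elements include $S$. We say that $S$ \emph{generates} $X$ if $\gen S=X$. In a prebounded category the following hold.
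\begin{enumerate}
\item[(E1)] Parallel maps that agree on elements are equal. A map $f\colon Z\to X$ factors through a subobject $B$ if and only if $f\el Z\subset\el B$.
\item[(E2)] If a family of maps $e_i\colon X_i\to X$ induces a map $\coprod_iX_i\to X$ in $\cE$, then $\bigcup_ie_i\el{X_i}$ generates $X$.
\item[(E3)] For each cardinal $\mu$, there is up to isomorphism only a set of objects generated by at most $\mu$ elements.
\end{enumerate}
Indeed, (E1) follows from (ii) and orthogonality, (E2) follows from (E1), and (E3) follows from (i).

\begin{exs}\label{exs:lb}
The following categories are locally bounded.
\begin{enumerate}
\item Any locally $\kappa$-presentable category, with $(\cE,\cM)$ the strong epimorphisms and monomorphisms, and $\cG$ representing the $\kappa$-presentable objects \cite{FK,LWP}.
\item The category $\Top$ of all spaces and the category $\CG$ of compactly generated weak Hausdorff spaces, with $(\cE,\cM)$ the surjections and embeddings and $\cG$ the one-point space. Embeddings in $\CG$ carry the $k$-ification of the subspace topology. Elements are points, and unions are set-theoretic.
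\item The category $[\cD,\CG]$ of continuous functors on a small $\CG$-category, with the objectwise surjections and embeddings and with $\cG$ the representables. Elements of $X$ are the points of the spaces $X_d$. The same holds for based functors into based spaces, and hence for orthogonal spectra.
\item The category $\K^\D$, for $\D$ small and $\K$ locally bounded. Take the objectwise factorization system and the generators $\D(d,-)\cdot G$, so that $\el X=\coprod_d\el{X_d}$. Conditions (i)--(iii) are inherited objectwise. Likewise, $\K^\D$ is prebounded if $\K$ is.
\end{enumerate}
\end{exs}

\subsection{Bounded functors}

\begin{defn}
Let $\Phi,\Psi\colon\K\to\Set$ be functors and $I$ a set. An \emph{operation} of arity $I$ from $\Phi$ to $\Psi$ is a natural transformation $\theta$ from a subfunctor of $\Phi^I$ to $\Psi$. A set $\Theta$ of operations \emph{covers} $\Psi$ if every member of every set $\Psi X$ has the form $\theta(a)$, with $\theta\in\Theta$ and $a\in(\Phi X)^I$ for the appropriate $I$. We write $\Psi\preceq\Phi$ if there is such a set.

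A functor $T$ between prebounded categories is \emph{bounded} if $\el{T-}\preceq\el-$.
\end{defn}

Thus $\theta(a)$ need not be defined. But if it is defined and $f\colon X\to Y$, then $\theta(fa)$ is defined and equals $f\theta(a)$. Partiality is what gives closure under subfunctors in the next lemma.

\begin{lem}\label{lem:preceq}\leavevmode
\begin{enumerate}
\item The relation $\preceq$ is reflexive, transitive, and stable under precomposition with any functor.
\item For fixed $\Phi$, the functors $\Psi\preceq\Phi$ include the constant functors and are closed under small products, small coproducts, subfunctors, and quotients.
\item If $\K$ is prebounded, then $\K(A,-)\preceq\el-$ for every object $A$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), transitivity is proved by substituting operations into operations. There is only a set of such substitutions. The other claims in (1) are immediate.

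In (2), constant functors are covered by nullary operations. A product $\prod_j\Psi_j$ is covered by the tuples $(\theta_j)_j$ of covering operations, the arity of a tuple being the disjoint union of the arities. For a coproduct, take the union of the covering sets. For a subfunctor $\Psi'$, restrict each $\theta$ to $\theta^{-1}\Psi'$. For a quotient, compose with the quotient map.

For (3), use the single operation of arity $\el A$ that sends $(ax)_{x\in\el A}$ to $a$, for $a\colon A\to X$. It is well defined by (E1).
\end{proof}

By (2) and (3), any two prebounded structures on $\K$ have element functors related by $\preceq$ in both directions. \emph{Boundedness of a functor is therefore independent of the choices of $(\cE,\cM)$ and $\cG$.}

\begin{prop}\label{prop:closure}
For functors between prebounded categories, the following hold.
\begin{enumerate}
\item Identities, constant functors, and right adjoints are bounded.
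\item Composites and small limits of bounded functors are bounded.
\item A functor into $\M^\D$ is bounded if and only if each of its components is.
\item Accessible functors between locally presentable categories are bounded.
\end{enumerate}
\end{prop}
\begin{proof}
We use Lemma \ref{lem:preceq} throughout. If $V\dashv R$, then $\el{R-}\cong\coprod_G\M(VG,-)$, and the rest of (1) is clear. For (2), we have $\el{TS-}\preceq\el{S-}\preceq\el-$. The empty limit is constant, and otherwise $\el{\lim_jT_j-}$ is a subfunctor of $\prod_j\el{T_j-}$. Part (3) follows from $\el X=\coprod_d\el{X_d}$.

For (4), let $T\colon\K\to\M$ be accessible. Choose $\kappa$ so that $\K$ is locally $\kappa$-presentable, $T$ preserves $\kappa$-filtered colimits, and the generators of $\M$ are $\kappa$-presentable. Then $\el{T-}$ is a quotient of $\coprod_A\K(A,-)\times\el{TA}$, where $A$ ranges over representatives of the $\kappa$-presentable objects.
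\end{proof}

Colimits are handled by the next lemma, which is our only use of condition (iii).

\begin{lem}\label{lem:sigma}
In a locally bounded category there is a set $\Sigma$ of operations from $\el-$ to $\el-$ with the following property. For every $X$ and every $S\subset\el X$, the elements of $\gen S$ are exactly the defined values $\sigma(a)$, where $\sigma\in\Sigma$ and $a$ is a family in $S$.
\end{lem}
\begin{proof}
Consider a family $(G_i)_{i\in I}$ in $\cG$ indexed by a cardinal $I<\kappa$, a map $e\colon\coprod_iG_i\to Z$ in $\cE$, and an element $z\in\el Z$. Up to isomorphism there is only a set of such data. To each we associate an operation $\sigma$ of arity $I$. It is defined on $a\in\el X^I$ when each $a_i$ has domain $G_i$ and the induced map $\coprod_iG_i\to X$ has the form $he$. Then $h$ is unique, and we put $\sigma(a)=hz$. This is natural in $X$.

If all $a_i$ lie in $S$, then $h$ factors through $\gen S$ by orthogonality, so $\sigma(a)\in\el{\gen S}$. Conversely, $\gen S$ is the $\kappa$-directed union of the subobjects $\gen{S_0}$ with $S_0\subset S$ of cardinality less than $\kappa$. By (iii), each of its elements lies in some $\gen{S_0}$. Since $\gen{S_0}$ is an $\cE$-quotient of $\coprod_{x\in S_0}G_x$, that element has the required form.
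\end{proof}

\begin{prop}\label{prop:colimits}
Let $\K$ be prebounded and $\M$ locally bounded. Small colimits of bounded functors $\K\to\M$ are bounded. A left adjoint $V\colon\K\to\M$ is bounded in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ preserves $\cE$ or, equivalently, its right adjoint preserves $\cM$;
\item[(b)] $\K$ is locally presentable;
\item[(c)] every epimorphism of $\M$ lies in $\cE$, as is the case for $\Top$;
\item[(d)] $V$ is also a right adjoint.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $T\colon\K\to\M$ admits a natural transformation $\Phi\to\el{T-}$, with $\Phi\preceq\el-$, whose image generates $TX$ for every $X$. Then $\el{T-}\preceq\Phi$ by Lemma \ref{lem:sigma}, so $T$ is bounded.

If $T=\operatorname{colim}_jT_j$, then (E2) allows us to take $\Phi=\coprod_j\el{T_j-}$. In case (a), the map $\coprod_{x\in\el X}VG_x\to VX$ lies in $\cE$. By (E2) we may take $\Phi=\coprod_G\K(G,-)\times\el{VG}$, mapping $(x,g)$ to $Vx\circ g$.

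Left adjoints preserve strong epimorphisms and epimorphisms. So (b), with the structure of Examples \ref{exs:lb}(1), and (c) both reduce to (a). Case (d) is Proposition \ref{prop:closure}(1).
\end{proof}

\subsection{Bounded model categories}

A \emph{functorial factorization} $(\lambda,E,\rho)$ on $\K$ consists of a functor $E\colon\K^\two\to\K$ and natural maps
\[\dom f\xrightarrow{\ \lambda_f\ }Ef\xrightarrow{\ \rho_f\ }\cod f\]
with composite $f$. We also regard $\lambda$ and $\rho$ as endofunctors of $\K^\two$.

\begin{defn}
A functorial factorization is \emph{bounded} if $E$ is bounded. A weak factorization system $(\cL,\cR)$ is \emph{bounded} if there is a bounded functorial factorization with $\lambda_f\in\cL$ and $\rho_f\in\cR$ for all $f$. A model category is \emph{bounded} if its underlying category is locally bounded and both of its weak factorization systems are bounded.
\end{defn}

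By Proposition \ref{prop:closure}, $\lambda$ and $\rho$ are bounded whenever $E$ is, and every accessible model category is bounded.

\section{Cofree coalgebras and free algebras}\label{sec:free}

This section contains the two existence theorems on which induction depends. They are not dual to one another, since boundedness is not a self-dual notion.

For an endofunctor $T$ of $\K$, a \emph{coalgebra} is an object $X$ with a map $c\colon X\to TX$. Colimits of coalgebras are formed in $\K$. A \emph{covariety} is a full subcategory of the category of coalgebras that is closed under small colimits and under images along coalgebra morphisms that are epic in $\K$. Examples are the coalgebras for a copointed endofunctor and the Eilenberg--Moore coalgebras for a comonad, because their defining equations can be tested after precomposing with a jointly epic family. \emph{Algebras} and \emph{varieties} are defined dually.

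We use the general adjoint functor theorem \cite[V.6]{maclane} and its dual. A cocontinuous functor $W$ on a cocomplete category has a right adjoint if, for each object $Y$ of its codomain, there is a \emph{solution set} of maps $WP_j\to Y$ such that every map $WP\to Y$ factors through one of them by way of a morphism $P\to P_j$.

\subsection{Cofree coalgebras}

Let $\K$ be prebounded and $T\colon\K\to\K$ bounded. Fix a set $\Theta$ of operations covering $\el{T-}$, with arities $I_\theta$. Put $I=\bigcup_\theta I_\theta$, and let $I^*$ be the set of finite words in $I$.

An \emph{unfolding} of a coalgebra $(X,c)$ consists of a set $S$, a function $u\colon S\to\el X$, and, for each $s\in S$, an operation $\theta_s\in\Theta$ and members $s\cdot i\in S$ for $i\in I$, such that
\[c\circ u(s)=\theta_s\big((u(s\cdot i))_{i\in I_{\theta_s}}\big).\]
Since $\Theta$ covers $\el{T-}$, every coalgebra has an unfolding with $S=\el X$ and $u$ the identity; for $i\notin I_{\theta_s}$ put $s\cdot i=s$. We call such an unfolding \emph{standard}.

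Define $s\cdot w$ for $w\in I^*$ by $s\cdot\varnothing=s$ and $s\cdot(iw)=(s\cdot i)\cdot w$. Given a map $p\colon X\to Y$ in $\K$, the \emph{behavior} of $s$ is the labelled tree
\[b(s)\colon I^*\to\Theta\times\el Y,\qquad w\mapsto\big(\theta_{s\cdot w},\ p\circ u(s\cdot w)\big).\]

\begin{lem}\label{lem:unfold}
Given an unfolding of $(X,c)$ and a map $p\colon X\to Y$, there is a coalgebra morphism $q\colon(X,c)\to(X',c')$, regular epic in $\K$, such that $p$ factors through $q$ and $q\,u(s)=q\,u(s')$ whenever $b(s)=b(s')$.
\end{lem}
\begin{proof}
Suppose that $b(s)=b(s')$. Evaluating at the empty word gives $\theta_s=\theta_{s'}$ and $p\,u(s)=p\,u(s')$. In particular, $u(s)$ and $u(s')$ are parallel maps. Moreover $b(s\cdot i)=b(s'\cdot i)$ for all $i$, since $b(s\cdot i)(w)=b(s)(iw)$.

Let $q\colon X\to X'$ be the joint coequalizer of all these pairs $(u(s),u(s'))$. Then $p$ factors through $q$. For each such pair, naturality of the operations gives
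\[Tq\circ c\circ u(s)=\theta_s\big((q\,u(s\cdot i))_i\big)=\theta_{s'}\big((q\,u(s'\cdot i))_i\big)=Tq\circ c\circ u(s').\]
Hence $Tq\circ c=c'\circ q$ for a unique $c'\colon X'\to TX'$.
\end{proof}

\begin{cor}\label{cor:small-quotient}
For each $Y$ there is a set $\mathcal S_Y$ of coalgebras with the following property. For every coalgebra $(X,c)$, every map $X\to Y$ factors through a coalgebra morphism from $(X,c)$ to a member of $\mathcal S_Y$ that is epic in $\K$.
\end{cor}
\begin{proof}
Apply the lemma to a standard unfolding. By (E2), $X'$ is generated by $q\el X$, whose cardinality is at most that of $(\Theta\times\el Y)^{I^*}$. By (E3) there is only a set of possibilities for $X'$ up to isomorphism, and each carries only a set of coalgebra structures.
\end{proof}

\begin{thm}\label{thm:cofree}
Let $\P$ be a covariety of coalgebras for a bounded endofunctor of a prebounded category $\K$. Then $\P$ is bicomplete, the forgetful functor $\P\to\K$ has a right adjoint, and the induced comonad $Q$ on $\K$ is bounded.
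\end{thm}
\begin{proof}
The category $\P$ is cocomplete and the forgetful functor is cocontinuous. The maps to $Y$ from members of $\mathcal S_Y$ that lie in $\P$ form a solution set, so the right adjoint exists.

Next let $(Y_d)$ be a small diagram in $\P$, and let $Y=\prod_dY_d$ in $\K$. A cone $(X\to Y_d)$ in $\P$ gives a map $X\to Y$, which factors through an epic coalgebra morphism $q\colon X\to X'$ with $X'\in\mathcal S_Y$. Since $q$ is epic, $X'$ lies in $\P$, and the maps $X'\to Y_d$ are coalgebra morphisms and form a cone. The diagonal functor thus satisfies the solution set condition, and $\P$ is complete.

It remains to bound $Q$. Write $\epsilon_Y\colon QY\to Y$ for the counit, and choose a standard unfolding of each cofree coalgebra $QY$. Define the \emph{type} and the \emph{label} of $x\in\el{QY}$ by
\[t(x)=(\theta_{x\cdot w})_{w}\in\Theta^{I^*},\qquad l(x)=\big(\epsilon_Y\circ(x\cdot w)\big)_w\in\el Y^{I^*}.\]
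Let $x\in\el{QY}$ and $x'\in\el{QY'}$ have the same type, and let $f\colon Y\to Z$ and $f'\colon Y'\to Z$ satisfy $f\,l(x)=f'\,l(x')$. We claim that $Qf\circ x=Qf'\circ x'$.

Form the coproduct $X=QY\amalg QY'$ in $\P$. The injections are coalgebra morphisms, so the two chosen unfoldings combine to an unfolding of $X$ with $S=\el{QY}\amalg\el{QY'}$. With respect to $p=(f\epsilon_Y,f'\epsilon_{Y'})\colon X\to Z$, the members $x$ and $x'$ of $S$ have the same behavior. Lemma \ref{lem:unfold} gives a morphism $q\colon X\to X'$ in $\P$ with $q\,u(x)=q\,u(x')$ and $p=p'q$ for some $p'$. Let $h\colon X'\to QZ$ be the coalgebra morphism with $\epsilon_Zh=p'$. By cofreeness, $hq$ restricts to $Qf$ and $Qf'$ on the two summands. This proves the claim.

For each $t\in\Theta^{I^*}$ we can now define an operation $\tau_t$ of arity $I^*$ from $\el-$ to $\el{Q-}$ by
\[\tau_t\big(f\,l(x)\big)=Qf\circ x,\qquad\text{for all } f\colon Y\to Z\text{ and all } x\in\el{QY}\text{ of type }t.\]
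It is well defined by the claim, and it is natural in $Z$. Taking $f$ to be an identity shows that the $\tau_t$ cover $\el{Q-}$.
\end{proof}

\subsection{Free algebras}

Now let $\K$ be locally bounded and $T\colon\K\to\K$ bounded. Let $\Theta$ cover $\el{T-}$, and let $\Sigma$ be as in Lemma \ref{lem:sigma}. For a set $J$, consider the set of well-founded \emph{terms} with variables in $J$ and function symbols in $\Sigma\amalg\Theta$.

In an algebra $(A,\alpha\colon TA\to A)$, we interpret $\sigma\in\Sigma$ as itself and $\theta\in\Theta$ as $a\mapsto\alpha\circ\theta(a)$. Given a valuation $J\to\el A$, each term is then either undefined or has a value in $\el A$. By induction on terms, algebra morphisms preserve defined values.

\begin{lem}\label{lem:small-sub}
Let $(A,\alpha)$ be an algebra. Every map $p\colon X\to A$ in $\K$ factors through a subalgebra $B\to A$, lying in $\cM$, whose elements are the values of the terms with variables in $\el X$ under the valuation $p$. Up to isomorphism, $B$ lies in a set of algebras depending only on $X$.
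\end{lem}
\begin{proof}
Let $S\subset\el A$ be the set of these values, and let $m\colon B=\gen S\to A$. Since $S$ is closed under $\Sigma$, Lemma \ref{lem:sigma} gives $\el B=S$. Each element of $TB$ has the form $\theta(a)$ for a family $a$ in $\el B$, and
\[\alpha\circ Tm\circ\theta(a)=\alpha\circ\theta(ma)\in S.\]
By (E1), both $\alpha\circ Tm$ and $p$ factor through $m$. The last assertion follows from (E3).
\end{proof}

\begin{thm}\label{thm:free}
Let $\P$ be a variety of algebras for a bounded endofunctor of a locally bounded category $\K$. Then $\P$ is bicomplete, the forgetful functor $\P\to\K$ has a left adjoint, and the induced monad $F$ on $\K$ is bounded.
\end{thm}
\begin{proof}
The first two claims follow as in Theorem \ref{thm:cofree}, with the arrows reversed and with Lemma \ref{lem:small-sub} in place of Corollary \ref{cor:small-quotient}.

Apply Lemma \ref{lem:small-sub} to the unit $\eta_X\colon X\to FX$. By freeness the monomorphism $B\to FX$ has a section, so it is invertible. Every element of $FX$ is therefore the value of a term under the valuation $\eta_X$.

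Let $\mu$ be a regular cardinal exceeding the cardinalities of all the arities. Each term involves fewer than $\mu$ variables, so up to renaming there is only a set of terms. A term involving the set $J$ of variables defines an operation of arity $J$ from $\el-$ to $\el{F-}$, sending $a\in\el X^J$ to its value under the valuation $\eta_Xa$. This is natural because each $Ff$ is an algebra morphism. These operations cover $\el{F-}$.
\end{proof}

\section{Left and right induced weak factorization systems}\label{sec:induced}

In \S\ref{ssec:recognizing} we turn the results of the previous section into a recognition principle for bounded weak factorization systems. The main theorem follows in \S\ref{ssec:induction}. The remaining subsections treat categories of algebras and coalgebras, and categories of diagrams.

\subsection{Recognizing bounded weak factorization systems}\label{ssec:recognizing}

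Let $(\lambda,E,\rho)$ be any functorial factorization on $\K$. A \emph{left cleavage} of $f\colon A\to B$ is a map $s\colon B\to Ef$ with $sf=\lambda_f$ and $\rho_fs=1$. A morphism of \emph{left-cloven maps} $(f,s)\to(g,t)$ is a square $(u,v)\colon f\to g$ with $E(u,v)s=tv$. Thus left-cloven maps are the coalgebras for the endofunctor $\lambda$ of $\K^\two$, copointed by $(1,\rho_f)\colon\lambda_f\to f$. Dually, a \emph{right cleavage} of $f$ is a map $r\colon Ef\to A$ with $r\lambda_f=1$ and $fr=\rho_f$.

The next lemma is the argument of \cite[\S2]{GKR}. We include the proof because it is stated there only for accessible weak factorization systems.

\begin{lem}\label{lem:formal}
Let $\K$ have pushouts, and let $\cL$ be the class of maps admitting a left cleavage. Suppose that $\rho_f\in\rlp{\cL}$ for all $f$, and that the forgetful functor from left-cloven maps to $\K^\two$ has a right adjoint, with induced comonad $Q$. Then $(\cL,\rlp{\cL})$ is a weak factorization system, with a functorial factorization whose middle functor is $\cod\circ\,Q$.
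\end{lem}
\begin{proof}
A map $f\in\llp{(\rlp{\cL})}$ lifts against $\rho_f$ and so has a left cleavage. Hence $\cL=\llp{(\rlp{\cL})}$. In particular, $\cL$ is stable under pushout.

Given $f\colon A\to B$, let $(\ell\colon A'\to Z,\,s)$ be the cofree left-cloven map on $f$, with counit $(u,r)\colon\ell\to f$. Each identity $1_X$ has the left cleavage $\lambda_{1_X}$, and every square from $1_X$ to a left-cloven map is a morphism of left-cloven maps. By adjunction, $u$ therefore induces bijections $\K(X,A')\to\K(X,A)$, so it is invertible. Transporting the structure along $u$, we may assume that $u=1$. Then $f=r\ell$ is a functorial factorization with $\ell\in\cL$.

It remains to show that $r\in\rlp{\cL}$. After pushing out, a lifting problem against $r$ consists of $j\colon Z\to W$ in $\cL$ and $w\colon W\to B$ with $wj=r$. We must find $d\colon W\to Z$ with $dj=1$ and $rd=w$. Since $\rho_{j\ell}\in\rlp{\cL}$, there is a lift
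\[\xymatrix@C=4pc{Z\ar[r]^-{E(1,j)s}\ar[d]_j & E(j\ell)\ar[d]^{\rho_{j\ell}}\\ W\ar@{=}[r]\ar@{-->}[ur]^t & W.}\]
We have $tj\ell=E(1,j)\lambda_\ell=\lambda_{j\ell}$. So $t$ is a left cleavage of $j\ell$, and $(1,j)$ is a morphism $(\ell,s)\to(j\ell,t)$. By cofreeness, the square $(1,w)\colon j\ell\to f$ lifts to a morphism $(1,d)\colon(j\ell,t)\to(\ell,s)$ with $rd=w$. Now $(1,dj)$ is an endomorphism of $(\ell,s)$ commuting with the counit, so $dj=1$.
\end{proof}

\begin{thm}\label{thm:recognition}
Let $(\lambda,E,\rho)$ be a bounded functorial factorization on $\K$. Let $\cL$ and $\cR$ be the classes of maps admitting a left and a right cleavage, respectively.
\begin{enumerate}
\item If $\K$ is prebounded and $\rho_f\in\rlp{\cL}$ for all $f$, then $(\cL,\rlp{\cL})$ is a bounded weak factorization system.
\item If $\K$ is locally bounded and $\lambda_f\in\llp{\cR}$ for all $f$, then $(\llp{\cR},\cR)$ is a bounded weak factorization system.
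\end{enumerate}
\end{thm}
\begin{proof}
Left-cloven maps form a covariety of coalgebras for the bounded endofunctor $\lambda$ of $\K^\two$. So (1) follows from Theorem \ref{thm:cofree} and Lemma \ref{lem:formal}. Right-cloven maps form a variety of algebras for $\rho$. So (2) follows from Theorem \ref{thm:free} and the dual of Lemma \ref{lem:formal}.
\end{proof}

The existence of the following weak factorization systems is known \cite{garner}. What we need is their boundedness.

\begin{cor}\label{cor:cofgen}
For any set $\cJ$ of maps in a locally bounded category $\K$, the pair $(\llp{(\rlp{\cJ})},\rlp{\cJ})$ is a bounded weak factorization system. Hence every cofibrantly generated model structure on $\K$ is bounded.
\end{cor}
\begin{proof}
Use the first step of the small object argument, in which $Ef$ is the pushout of
\[\dom f\longleftarrow\coprod_{j\in\cJ}\K^\two(j,f)\cdot\dom j\longrightarrow\coprod_{j\in\cJ}\K^\two(j,f)\cdot\cod j.\]
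The functor $f\mapsto\K^\two(j,f)\cdot A$ is a right adjoint into $\Set$ followed by a left adjoint out of $\Set$. So $E$ is bounded by Propositions \ref{prop:closure} and \ref{prop:colimits}. A right cleavage of $f$ is a choice of solutions to all lifting problems against $\cJ$, and $\lambda_f$ is a pushout of a coproduct of members of $\cJ$. Apply Theorem \ref{thm:recognition}(2).
\end{proof}

\subsection{Left and right induction}\label{ssec:induction}

Note that the first theorem makes no use of the smallness condition (iii).

\begin{thm}[Left induction]\label{thm:left}
Let $V\colon\K\to\M$ be a bounded left adjoint between prebounded categories. Every bounded weak factorization system $(\cL,\cR)$ on $\M$ left-induces a bounded weak factorization system on $\K$.
\end{thm}
\begin{proof}
Let $(\lambda,E,\rho)$ be a bounded functorial factorization for $(\cL,\cR)$, and let $\eta$ be the unit of $V\dashv R$. For $f\colon X\to Y$ in $\K$, form the pullback
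\[\xymatrix@C=3pc{E'f\ar[r]\ar[d]_{\rho'_f} & RE(Vf)\ar[d]^{R\rho_{Vf}}\\ Y\ar[r]_-{\eta_Y} & RVY,}\]
and put $\lambda'_f=(f,\,R\lambda_{Vf}\circ\eta_X)$. This is a functorial factorization on $\K$, and it is bounded by Proposition \ref{prop:closure}.

Transposition identifies left cleavages of $f$ with left cleavages of $Vf$, compatibly with morphisms. A map in $\M$ has a left cleavage if and only if it lies in $\cL$: one direction is the lifting property, and in the other the map is a retract of its left factor. So the maps of $\K$ admitting a left cleavage are exactly those in $V^{-1}\cL$.

By adjunction, $R\rho_{Vf}$ lies in $\rlp{(V^{-1}\cL)}$, and hence so does its pullback $\rho'_f$. Apply Theorem \ref{thm:recognition}(1).
\end{proof}

\begin{thm}[Right induction]\label{thm:right}
Let $U\colon\C\to\M$ have a bounded left adjoint $L$, where $\C$ is locally bounded and $\M$ is prebounded. Every bounded weak factorization system $(\cL,\cR)$ on $\M$ right-induces a bounded weak factorization system on $\C$.
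\end{thm}
\begin{proof}
For $f\colon X\to Y$ in $\C$, put $E'f=X\amalg_{LUX}LE(Uf)$. The functor $E'$ is bounded by Propositions \ref{prop:closure} and \ref{prop:colimits}. Dually to the previous proof, $f$ has a right cleavage if and only if $Uf\in\cR$, and $\lambda'_f$ is a pushout of $L\lambda_{Uf}\in\llp{(U^{-1}\cR)}$. Apply Theorem \ref{thm:recognition}(2).
\end{proof}

Combining these theorems with Proposition \ref{prop:reduction} gives the Bounded Acyclicity Theorem.

\begin{cor}\label{cor:main}
In \eqref{eq:adj}, let $\M$ be a bounded model category, let $\K$ and $\C$ be locally bounded, and let $V$ and $L$ be bounded. Then $\C$ admits the right-induced model structure if and only if $\llp{(U^{-1}\Fib)}\subset U^{-1}\WE$, and $\K$ admits the left-induced model structure if and only if $\rlp{(V^{-1}\Cof)}\subset V^{-1}\WE$. Each induced model structure is bounded whenever it exists. \qed
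\end{cor}

\subsection{Categories of algebras and coalgebras}

It can be hard to decide whether a category of coalgebras has a set of generators. For the existence of induced model structures, the question can be avoided.

\begin{thm}\label{thm:varieties}
Let $T$ be a bounded endofunctor of a bounded model category $\M$.
\begin{enumerate}
\item A variety of $T$-algebras, with forgetful functor $U$, admits the right-induced model structure if and only if $\llp{(U^{-1}\Fib)}\subset U^{-1}\WE$.
\item A covariety of $T$-coalgebras, with forgetful functor $V$, admits the left-induced model structure if and only if $\rlp{(V^{-1}\Cof)}\subset V^{-1}\WE$.
\end{enumerate}
In particular, this applies to the Eilenberg--Moore categories of bounded monads and bounded comonads.
\end{thm}
\begin{proof}
Let $\K$ be a covariety. By Theorem \ref{thm:cofree}, $\K$ is bicomplete and $V$ has a right adjoint. Let $(\cL,\cR)$ be either weak factorization system of $\M$, with bounded functorial factorization $(\lambda,E,\rho)$. Define $(\lambda',E',\rho')$ on $\K$ as in the proof of Theorem \ref{thm:left}. As shown there, the maps with a left cleavage are those in $V^{-1}\cL$, and $\rho'_f\in\rlp{(V^{-1}\cL)}$. By Lemma \ref{lem:formal} and Proposition \ref{prop:reduction}, it suffices to find a right adjoint to the forgetful functor $\P\to\K^\two$, where $\P$ is the category of maps $f$ in $\K$ equipped with a left cleavage of $Vf$.

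The arrows of the category of $T$-coalgebras are the coalgebras for the endofunctor $T^\two$ of $\M^\two$. Hence $\P$ is a covariety of coalgebras for the bounded endofunctor $T^\two\times\lambda$. In particular, $\P$ is cocomplete and $\P\to\K^\two$ is cocontinuous. Let $g\in\K^\two$. By Corollary \ref{cor:small-quotient}, any map $f\to g$ in $\K^\two$ with $f\in\P$ factors in $\M^\two$ through an epic coalgebra morphism $q\colon f\to f'$, where $f'\in\mathcal S_{Vg}$. Since $q$ is epic, $f'$ lies in $\P$ and $f'\to g$ is a morphism of $T^\two$-coalgebras. This gives a solution set and proves (2).

For (1), reverse the arrows. Use Theorem \ref{thm:free}, the factorization from Theorem \ref{thm:right}, and Lemma \ref{lem:small-sub} applied to $T^\two\amalg\rho$, which is bounded by Proposition \ref{prop:colimits}.
\end{proof}

The acyclicity argument in the next corollary is the one used by Moser \cite[Theorem 4.4]{moser} for enriched diagrams in accessible model categories.

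\begin{cor}\label{cor:adjoint-monad}
Let $T$ be a monad on a bounded model category $\M$. If the functor $T$ has a right adjoint and preserves cofibrations, then the category of Eilenberg--Moore $T$-algebras has a model structure whose cofibrations and weak equivalences are created in $\M$.
\end{cor}
\begin{proof}
The right adjoint of $T$ is bounded. It is a comonad whose category of coalgebras is isomorphic over $\M$ to the category of $T$-algebras \cite{EM}, so Theorem \ref{thm:varieties}(2) applies. Let $f\in\rlp{(V^{-1}\Cof)}$. Since $T$ preserves cofibrations, $f$ lifts against the free algebra map on each cofibration of $\M$. By adjunction, $Vf$ is an acyclic fibration.
\end{proof}

\subsection{Projective and injective bounded model structures}

The \emph{projective} and \emph{injective} model structures on $\M^\D$ are those right- and left-induced along the restriction functor to $\M^{\ob\D}$, with its objectwise model structure. The following extends \cite[Theorem 3.4.1]{HKRS}.

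\begin{thm}\label{thm:diagrams}
For every bounded model category $\M$ and every small category $\D$, the projective and injective model structures on $\M^\D$ exist and are bounded.
\end{thm}
\begin{proof}
Both diagram categories are locally bounded, and the objectwise model structure on $\M^{\ob\D}$ is bounded by Proposition \ref{prop:closure}(3). Restriction has both adjoints and so is bounded. Its left adjoint has components $X\mapsto\coprod_{e\to d}X_e$ and so is bounded too. By Corollary \ref{cor:main}, only acyclicity remains.

Suppose that $f$ has the right lifting property against the objectwise cofibrations. Applying a functorial factorization of $\M$ objectwise, write $f$ as an objectwise cofibration followed by an objectwise acyclic fibration. Then $f$ is a retract of the second factor, hence an objectwise weak equivalence. The projective case is dual.
\end{proof}

\section{Topological and spectral examples}\label{sec:examples}

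We now show that the standard model categories of spaces are bounded, and we list some of the model structures that result.

\subsection{Spaces}

Each of $\Top$ and $\CG$ carries three standard model structures. The \emph{Quillen} structure has the weak homotopy equivalences and Serre fibrations, and it is cofibrantly generated. The \emph{Str\o m} structure has the homotopy equivalences, Hurewicz fibrations, and closed Hurewicz cofibrations \cite{strom,BR}. The \emph{mixed} structure has the weak homotopy equivalences and Hurewicz fibrations \cite{cole}. In this section $I$ denotes the unit interval.

\begin{thm}\label{thm:spaces}
The Quillen, Str\o m, and mixed model structures on $\Top$ and on $\CG$ are bounded. Consequently, for each of them, diagrams of any small shape admit both injective and projective model structures.
\end{thm}
\begin{proof}
The Quillen structure is covered by Corollary \ref{cor:cofgen}.

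For the Hurewicz fibrations we use the one-step factorization studied in \cite{BR}. Given $f\colon X\to Y$, let $Nf=X\times_YY^I$, and let $Ef$ be the pushout of
\[X\longleftarrow Nf\xrightarrow{\ i_0\ }Nf\times I,\]
with $\rho_f$ given by $f$ and by evaluation of paths. Since $(-)^I$ is a right adjoint, $E$ is bounded by Propositions \ref{prop:closure} and \ref{prop:colimits}. A right cleavage of $f$ is a path lifting function, so one exists if and only if $f$ is a Hurewicz fibration. The map $\lambda_f$ is a pushout of $i_0$, so it lifts against all Hurewicz fibrations. By Theorem \ref{thm:recognition}(2), the weak factorization system $(\Cof\cap\WE,\Fib)$, which the Str\o m and mixed structures share, is bounded. Let $E_1$ be the middle functor of a bounded factorization for it.

Suppose that $(\lambda,E_2,\rho)$ is a bounded functorial factorization into a cofibration followed by a weak equivalence. Factoring $\rho_f$ through $E_1(\rho_f)$ then gives, by 2-of-3, a factorization for $(\Cof,\Fib\cap\WE)$ with bounded middle functor $E_1\circ\rho$. For the Str\o m structure, take $E_2f$ to be the mapping cylinder, a colimit of bounded functors. For the mixed structure, take a bounded factorization into a Quillen cofibration and a Quillen acyclic fibration. Quillen cofibrations are mixed cofibrations, because mixed acyclic fibrations are Quillen acyclic fibrations.

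The last assertion follows from Theorem \ref{thm:diagrams}.
\end{proof}

Among these structures on diagrams, the projective Quillen structure is classical \cite[11.6.1]{hirschhorn}. We are not aware of earlier constructions of the others for arbitrary shapes in $\Top$ or $\CG$. They differ from the Hurewicz-type structures of \cite{BR}, whose weak equivalences are the natural, rather than the objectwise, homotopy equivalences.

\begin{thm}\label{thm:enriched}
Let $\cD$ be a small $\CG$-category, for instance a topological group. Then $[\cD,\CG]$ admits the injective and projective Str\o m model structures. If the mapping spaces of $\cD$ are Quillen cofibrant, it also admits the injective Quillen model structure.
\end{thm}
\begin{proof}
Restriction to $\CG^{\ob\cD}$ has both adjoints, so it is bounded. The left adjoint has components $X\mapsto\coprod_e\cD(e,d)\times X_e$, so it is also bounded. By Corollary \ref{cor:main}, it remains to check acyclicity. For the Str\o m structure we use the cylinder and path object arguments, as in \cite[\S2.2]{HKRS}.

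Let $f\colon X\to Y$ have the right lifting property against the objectwise cofibrations. Lifting against $\emptyset\to Y$ gives a section $s$ of $f$. Lifting against $X\times\partial I\to X\times I$ gives a homotopy from $1_X$ to $sf$. So $f$ is an objectwise homotopy equivalence.

Dually, let $i\colon A\to B$ have the left lifting property against the objectwise fibrations. Lifting against $A\to *$ gives a retraction $r$ of $i$. Lifting against $B^I\to B\times B$ gives a homotopy from $1_B$ to $ir$.

For the last assertion, the monad on $\CG^{\ob\cD}$ whose algebras form $[\cD,\CG]$ has a right adjoint. It preserves Quillen cofibrations when the spaces $\cD(e,d)$ are cofibrant. Apply Corollary \ref{cor:adjoint-monad}.
\end{proof}

\begin{rmk}
The cylinder argument also applies to the coalgebras for any bounded $\CG$-enriched comonad on $\CG$, since their forgetful functor creates the tensors $X\times I$. By Theorem \ref{thm:varieties}(2), such coalgebras always carry a model structure left-induced from the Str\o m structure.
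\end{rmk}

\subsection{Spectra}

The stable model structure on orthogonal spectra is cofibrantly generated and satisfies the pushout-product axiom \cite[\S\S9, 12]{MMSS}. By Examples \ref{exs:lb}(3) and Corollary \ref{cor:cofgen}, it is bounded.

\begin{cor}
Diagrams of any small shape in orthogonal spectra admit the injective stable model structure. If $A$ is an orthogonal ring spectrum whose underlying spectrum is cofibrant, then $A$-modules admit a model structure whose cofibrations and weak equivalences are created in orthogonal spectra.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:diagrams}, and apply Corollary \ref{cor:adjoint-monad} to the monad $A\wedge-$.
\end{proof}

\section*{Addendum}

We show that neither the boundedness of the model structure nor that of $L$ can be dropped from part (1) of the Bounded Acyclicity Theorem. We make no corresponding claim for part (2).

Any orthogonal factorization system on a bicomplete category defines a model structure, with functorial factorizations, in which every map is a weak equivalence. For such a model structure the acyclicity conditions hold trivially.

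\begin{exA}
Here the categories are locally bounded and $L$ is bounded. By \cite[\S\S2--3]{CHK}, a reflective subcategory of a complete, well-powered category determines an orthogonal factorization system in which $X\to *$ lies in the right class exactly when $X$ lies in the subcategory. We thus obtain a model structure on $\M=\Top$ whose fibrant objects are the compact Hausdorff spaces.

Let $\C$ be the category of spaces equipped with a self-map $s$, not necessarily continuous, and of continuous maps commuting with $s$. It is locally bounded with respect to the surjections and embeddings, with generator the discrete space $\mathbb N$ with the successor map. The forgetful functor $U$ has a left adjoint, where $LX$ is the disjoint union of $X$ and countably many discrete copies of $X$. This functor preserves surjections and so is bounded.

Suppose that the right-induced model structure exists, and factor $\mathbb N\to *$ as an acyclic cofibration $\mathbb N\to Z$ followed by a fibration. Then $Z$ is compact. For an infinite ordinal $\alpha$, give $[0,\alpha]$ the order topology and the self-map $s(\beta)=\min(\beta+1,\alpha)$. This object is fibrant, so the inclusion of $\mathbb N$ extends to a morphism $Z\to[0,\alpha]$. Its image is closed, contains $0$, and is stable under $s$, so it is all of $[0,\alpha]$. This is impossible for large $\alpha$.
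\end{exA}

\begin{exB}
Here the categories are locally bounded and the model structure is bounded. Let $\M$ be the category of sets $X$ equipped with a family of \emph{distinguished} subsets, and of functions that carry distinguished subsets onto distinguished subsets.

Let $\C$ be the category of sets $X$ with a partial function $\sigma$ from the power set of $X$ to $X$. A morphism $f$ must satisfy $\sigma(fS)=f\sigma(S)$ whenever $\sigma(S)$ is defined.

Limits and colimits in $\M$ are formed on underlying sets, as they are for sets equipped with an arbitrary relation between subsets and points. The category $\C$ is closed in the latter category under products and monomorphisms into its objects, hence is reflective and bicomplete. Both $\M$ and $\C$ are locally bounded, with $\cE$ the surjections, $\cM$ the inclusions of subsets with the induced structure, and $\cG$ a point with empty structure.

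Let $U\colon\C\to\M$ distinguish the subsets on which $\sigma$ is defined. Its left adjoint adjoins a new point $\sigma(S)$ for each distinguished subset $S$.

On $\M$, take the cofibrations to be the bijective morphisms. Take the fibrations to be the morphisms $f$ for which $S$ is distinguished if and only if $fS$ is. This is an orthogonal factorization system. It is bounded, since $\el{Ef}=\el{\dom f}$. An object of $\C$ has fibrant image under $U$ exactly when $\sigma$ is everywhere defined.

If the right-induced model structure existed, a fibrant replacement $Z$ of the initial object would map to every fibrant object. Given a nonempty set $A$, choose a total function $\sigma$ with $\sigma(S)\notin S$ for every proper subset $S$ of $A$. A morphism $f\colon Z\to(A,\sigma)$ satisfies $\sigma(fZ)=f\sigma(Z)\in fZ$, so it is surjective. This is impossible for large $A$.
\end{exB}

\begin{thebibliography}{99}

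\bibitem{barr} M.~Barr, \emph{Terminal coalgebras in well-founded set theory}, Theoret. Comput. Sci. \textbf{114} (1993).

\bibitem{BR} T.~Barthel and E.~Riehl, \emph{On the construction of functorial factorizations for model categories}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:1204.5427.

\bibitem{BHKKRS} M.~Bayeh, K.~Hess, V.~Karpova, M.~K\c{e}dziorek, E.~Riehl, and B.~Shipley, \emph{Left-induced model structures and diagram categories}, Contemp. Math. \textbf{641} (2015); arXiv:1401.3651.

\bibitem{BG} J.~Bourke and R.~Garner, \emph{Algebraic weak factorisation systems I: Accessible AWFS}, J. Pure Appl. Algebra \textbf{220} (2016).

\bibitem{CHK} C.~Cassidy, M.~H\'ebert, and G.~M.~Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985).

\bibitem{cole} M.~Cole, \emph{Mixing model structures}, Topology Appl. \textbf{153} (2006).

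\bibitem{EM} S.~Eilenberg and J.~C.~Moore, \emph{Adjoint functors and triples}, Illinois J. Math. \textbf{9} (1965).

\bibitem{FK} P.~J.~Freyd and G.~M.~Kelly, \emph{Categories of continuous functors, I}, J. Pure Appl. Algebra \textbf{2} (1972).

\bibitem{garner} R.~Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures \textbf{17} (2009); arXiv:0712.0724.

\bibitem{GKR} R.~Garner, M.~K\c{e}dziorek, and E.~Riehl, \emph{Lifting accessible model structures}, J. Topol. \textbf{13} (2020); arXiv:1802.09889.

\bibitem{gaucher} P.~Gaucher, \emph{Enriched diagrams of topological spaces over locally contractible enriched categories}, arXiv:1810.04994.

\bibitem{GS} H.~P.~Gumm and T.~Schr\"oder, \emph{Coalgebras of bounded type}, Math. Structures Comput. Sci. \textbf{12} (2002).

\bibitem{henry} S.~Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

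\bibitem{HKRS} K.~Hess, M.~K\c{e}dziorek, E.~Riehl, and B.~Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. \textbf{10} (2017); arXiv:1509.08154.

\bibitem{hirschhorn} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{kelly-transfinite} G.~M.~Kelly, \emph{A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980).

\bibitem{kelly-book} G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.

\bibitem{LWP} R.~B.~B.~Lucyshyn-Wright and J.~Parker, \emph{Locally bounded enriched categories}, arXiv:2110.07072.

\bibitem{maclane} S.~Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{MR} M.~Makkai and J.~Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra \textbf{218} (2014).

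\bibitem{MMSS} M.~A.~Mandell, J.~P.~May, S.~Schwede, and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. \textbf{82} (2001).

\bibitem{moser} L.~Moser, \emph{Injective and projective model structures on enriched diagram categories}, Homology Homotopy Appl. \textbf{21} (2019); arXiv:1710.11388.

\bibitem{strom} A.~Str\o m, \emph{The homotopy category is a homotopy category}, Arch. Math. \textbf{23} (1972).

\end{thebibliography}
\end{document}
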